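\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ni}{\mathcal{N}_i}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\win}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]

\title{Nonlinear entropy stability of explicit multistep schemes for conservation laws under a standard CFL condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
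We prove fully discrete cell entropy inequalities for explicit schemes of arbitrarily high order for nonlinear conservation laws. The time step is proportional to the mesh size, and no smoothness of the solution is assumed. For the square entropy, a strongly zero-stable explicit multistep method is nonlinearly stable on bounded sets of states if and only if it is linearly stable on a segment of the imaginary axis around the origin. This covers the unmodified Adams--Bashforth methods of orders $3,4,7,8,\dots$ combined with discontinuous Galerkin (DG) methods of any degree. For systems with a general convex entropy, we construct entropy stable explicit methods of every odd order with one evaluation of the spatial operator per step. For scalar laws they give DG schemes that are $L^2$ stable for all time with no hypothesis on the computed solution. The proofs combine a sum-of-squares identity from projection-free methods with an interpolation inequality in time.
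\vspace{0.4cm}

\noindent{\it Keywords\/}: Conservation law, cell entropy inequality, explicit multistep method, Adams--Bashforth method, discontinuous Galerkin method, CFL condition

\vspace{0.4cm}
\noindent\textit{2020 Mathematics Subject Classification}: 65M12, 65L06, 65M60, 35L65.
\end{abstract}

\section{Introduction}
\subsection{Context and background}

Solutions of a system of conservation laws $\partial_tu+\operatorname{div}f(u)=0$ develop shocks, and admissible weak solutions are required to satisfy
\begin{equation}\label{eq:entropy-cont}
\partial_t\eta(u)+\operatorname{div}\psi(u)\le0
\end{equation}
for a convex entropy $\eta$ with flux $\psi$. A discrete version of \eqref{eq:entropy-cont} is the main nonlinear stability property available to high-order schemes.

For semi-discrete schemes $\dot u_i=F_i(u)$ the theory is well developed. Tadmor \cite{Tad87,Tad03} obtained entropy stable schemes by adding dissipation to entropy conservative fluxes, and this construction was carried to arbitrary order in \cite{LMR,FMT12}. Jiang and Shu \cite{JS} proved a cell inequality for the square entropy for DG methods of any degree. Such inequalities survive suitable implicit time discretizations \cite{JS,LMR,HM}.

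Most computations, however, use explicit time stepping with a step $\tau$ proportional to the mesh size $h$. The forward Euler method produces entropy, which can be offset by the dissipation of a first-order spatial scheme \cite{Tad03}. High-order schemes dissipate too little for this argument. For explicit Runge--Kutta methods there are stability theorems for linear problems and error estimates for smooth solutions of nonlinear problems \cite{ZS,SS19}. For nonlinear semibounded operators, Ranocha \cite{Ran} showed that many classical methods of order two or more can increase the norm, and he found first-order methods that are stable when the operator is Lipschitz. Further conditionally stable methods appear in \cite{RK}, without a mesh-uniform CFL bound.

The existing high-order remedies enforce the inequality by a correction. Relaxation methods \cite{Ket,RDP,RLK} rescale each step by a factor obtained from scalar equations. Other approaches use adaptive superviscosity \cite{SS21} or limiters \cite{KHR}. To our knowledge, the following question has remained open.
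\begin{quote}
Is there a high-order explicit time integrator that, with no such correction, inherits nonlinear entropy stability from a high-order spatial scheme under a condition $\tau\le\lambda_0h$, also in the presence of shocks?
\end{quote}

We answer it affirmatively with an idea from constrained minimization. In projection-free methods, a quadratic constraint is replaced by orthogonality between a discrete time derivative and an extrapolated state. Akrivis, Bartels and Palus \cite{ABP} for BDF-2, and Dong, Gong, Xie and Yang \cite{DGXY} for BDF-$k$, showed that the constraint violation then solves a difference equation whose source is a combination of squared backward differences. An explicit multistep method for an entropy conservative scheme can be written as an orthogonality relation of the same kind, and its entropy production takes the place of the constraint violation. In \cite{DGXY} the source is estimated in norm, after cancellation of its telescoping part. Here we exploit the signs of its coefficients.

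\subsection{Contribution and structure of the paper}

The mechanism is visible in the third-order Adams--Bashforth method. Let $\nabla$ be the backward difference in time and $\lambda=\tau/h$. There is an auxiliary sequence $w^n$ with $\nabla w^n=\tau F(u^n)$ and
\begin{equation}\label{eq:AB3}
\nabla\Big(\tfrac12|w^n|^2+R^n\Big)=\tau\,u^n\cdot F(u^n)-\tfrac38|\nabla^2w^n|^2+\tfrac5{24}|\nabla^3w^n|^2,
\end{equation}
where $R^n$ is quadratic in the increments of $w$. The harmful term contains $\nabla^3w^n=\tau\nabla^2F(u^n)$. For linear $F$ it is of size $\lambda^2|\nabla^2w|^2$ and can be absorbed. For nonlinear $F$ the chain rule adds $\lambda^2|\nabla w|^4$. This term can be absorbed as well, by a discrete form of the Gagliardo--Nirenberg inequality $\int|w_t|^4\lesssim\|w\|_\infty^2\int|w_{tt}|^2$ in the time variable.

Section \ref{sec:prelim} states the assumptions on the spatial scheme and verifies them for DG and finite difference methods. Non-smooth upwind fluxes and ENO reconstructions are allowed.

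Section \ref{sec:production} develops the general framework. After the algebraic identity and a local interpolation inequality, Theorem \ref{thm:cell} gives a cell entropy inequality in conservation form. As usual for multistep methods, it concerns a modified entropy involving several time levels. Corollary \ref{cor:global} then bounds the original total entropy by $1+C\lambda$ times its initial value, uniformly in time.

Section \ref{sec:classical} treats classical explicit multistep methods and the square entropy. As long as the computed states stay in the bounded set that determines the CFL number, stability on a segment of the imaginary axis implies nonlinear stability. The converse also holds. This is a counterpart, for explicit methods, of Dahlquist's equivalence of A-stability and G-stability \cite{Dah}.

Section \ref{sec:shifted} treats general convex entropies. We shift the argument of $F$ in an Adams--Bashforth method by a fixed local formula and obtain entropy stable methods of every odd order. For scalar laws in any dimension, the resulting DG schemes are stable without any assumption on the computed states.

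Section \ref{sec:conv} shows, in one space dimension, that limits satisfy \eqref{eq:entropy-cont}, and that bounded approximations of arbitrarily high order converge for convex scalar laws. The algebraic lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Assumptions and examples}

A grid function $u=(u_i)$ has finitely many local states $u_i\in\R^m$ with weights $\omega_i>0$. We write
\[
\|u\|^2=\sum_i\omega_i|u_i|^2,\qquad H(u)=\sum_i\omega_i\eta(u_i).
\]

\begin{assumption}\label{as:eta}
The set $\K\subset\R^m$ is closed and convex and contains $0$, and $\K'$ is its open $r$-neighborhood for some $r>0$. The entropy $\eta\in C^\infty(\K')$ satisfies $\eta(0)=0$, $\eta'(0)=0$ and $\eta''\ge c_\eta I$ with $c_\eta>0$. Each derivative of $\eta$ of order at least two is bounded.
\end{assumption}

For a conservative scheme, the normalization at $0$ is achieved by translating the states and subtracting a tangent plane from $\eta$. The bounds are automatic when $\K$ is a compact convex subset of the open set on which $\eta$ is smooth with positive definite Hessian.

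\begin{assumption}\label{as:F}
Each index $i$ has a stencil $\Ni\ni i$ with at most $L$ elements. If $j\in\Ni$, then $i\in\mathcal N_j$ and $\omega_j\le L\omega_i$. The spatial operator is $F_i=h^{-1}(A_i+D_i)$. There are functions $P_i$ and $G_{ij}=-G_{ji}$, with $A_i,D_i,P_i$ depending only on $(u_j)_{j\in\Ni}$, such that the following hold for states in $\K'$.
\begin{itemize}
\item Entropy balance: $0\le P_i(u)\le L\sum_{j\in\Ni}|u_j|^2$ and
\begin{equation}\label{eq:semi}
\omega_i\,\eta'(u_i)\cdot F_i(u)+\sum_{j\in\Ni}G_{ij}(u)=-h^{-1}\omega_iP_i(u).
\end{equation}
\item Smooth part: $A_i$ is smooth, $A_i(0)=0$, and its derivatives of order $l\ge0$ are bounded by $L_l$.
\item Dissipative part: $|D_i(u)|\le L$ and $|D_i(u)|^2\le L\sum_{j\in\Ni}P_j(u)$.
\end{itemize}
\end{assumption}

The function $D_i$ need not be continuous, and $D_i=0$, $P_i=0$ is allowed. Constants denoted by $C$ or hidden in $\lesssim$ may depend on $\K$, $\eta$, the constants in the assumptions and the time integrator. They never depend on $h$, $\tau$, $i$ or the number of steps.

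\begin{example}[DG methods for scalar laws]\label{ex:DG}
\upshape
Consider a shape-regular conforming simplicial mesh of a torus, with smallest element diameter $h$, and piecewise polynomials of a fixed degree. Let $f$ be smooth. Let $\hat f(a,b,\nu)$ be a consistent, conservative, monotone and locally Lipschitz numerical flux. On an element $K_i$ we use a basis $\varphi_\alpha$ that is orthonormal for $|K_i|^{-1}\int_{K_i}$, and $u_i$ is the coefficient vector of $u_h|_{K_i}$. With $\omega_i=|K_i|$ and $\eta(u_i)=\frac12|u_i|^2$ we have $H(u)=\frac12\|u_h\|_{L^2}^2$. The scheme is
\[
F_{i,\alpha}(u)=\frac1{|K_i|}\Big(\int_{K_i}f(u_h)\cdot\operatorname{grad}\varphi_\alpha-\int_{\partial K_i}\hat f(a,b,\nu)\varphi_\alpha\Big),
\]
where $a$ and $b$ are the inner and outer traces of $u_h$.

Define $h^{-1}A_i$ by the same formula with $\hat f$ replaced by the smooth flux $f^*=\int_0^1f(a+s(b-a))\cdot\nu\,ds$. Let $\Phi'=f$ and put
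\[
G_{ij}=\int_{\partial K_i\cap\partial K_j}\Big(\hat f\,\frac{a+b}2-\frac{\Phi(a)+\Phi(b)}2\cdot\nu\Big)\quad(j\neq i),\qquad
P_i=\frac h{2|K_i|}\int_{\partial K_i}(f^*-\hat f)(b-a).
\]
Testing with $u_h$ gives \eqref{eq:semi}, as in \cite{JS}. Monotonicity gives $(f^*-\hat f)(b-a)\ge0$, and Lipschitz continuity gives $|f^*-\hat f|\lesssim|b-a|$. Hence $|f^*-\hat f|^2\lesssim(f^*-\hat f)(b-a)$, and so $|D_i|^2\lesssim P_i$.

Thus Assumption \ref{as:F} holds for every ball $\K$ centered at $0$. It holds for $\K=\R^m$ if $f'$ has compact support and $\hat f$ is the Godunov flux, which is then bounded and globally Lipschitz.
\end{example}

\begin{example}[finite differences for systems]\label{ex:FD}
\upshape
On a uniform periodic grid in one dimension, let $\omega_i=h$, $v_i=\eta'(u_i)$ and $F_i=-h^{-1}(f_{i+1/2}-f_{i-1/2})$, and let $\K$ be compact. Take
\[
f_{i+1/2}=f^*_{i+1/2}-\phi_{i+1/2},
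\]
where $f^*$ is a smooth entropy conservative flux of any even order \cite{Tad87,LMR}. The flux $f^*$ defines $A_i$, and $D_i=\phi_{i+1/2}-\phi_{i-1/2}$. Write $\Delta v_i=v_{i+1}-v_i$. Summation by parts verifies Assumption \ref{as:F} for each of the following choices.
\begin{itemize}
\item[(i)] $\phi_{i+1/2}=B_{i+1/2}\Delta v_i$, with bounded symmetric matrices $B_{i+1/2}\ge0$ that depend in any way on nearby states. Here $P_i=\frac12(\Delta v_i\cdot\phi_{i+1/2}+\Delta v_{i-1}\cdot\phi_{i-1/2})$, and $|\phi_{i+1/2}|^2\lesssim\Delta v_i\cdot\phi_{i+1/2}$. The TeCNO schemes \cite{FMT12} have this form, because the ratio of an ENO-reconstructed jump to the original jump is nonnegative and bounded \cite{FMT13}.
\item[(ii)] $D_i=-\mu\big((\Delta^*)^p\Delta^pv\big)_i$ with $\mu>0$, where $\Delta^*$ is the adjoint of $\Delta$. This dissipation has order of accuracy $2p-1$, and $P_i=\mu|\Delta^pv_i|^2$.
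\end{itemize}
In both cases $G_{ij}=0$ unless $|i-j|=1$, and
\begin{equation}\label{eq:consistent}
|f_{i+1/2}-f(u_i)|+|G_{i,i+1}-\psi(u_i)|+P_i\lesssim\sum_{j\in\Ni}|u_j-u_i|.
\end{equation}
\end{example}

\subsection{Difference operators and difference equations}

Let $\zeta$ be the backward shift, $\zeta a^n=a^{n-1}$, and let $\nabla=1-\zeta$. Summation by parts is used in the form
\begin{equation}\label{eq:sbp}
a^n\cdot\nabla b^n=\nabla(a^n\cdot b^n)-\nabla a^n\cdot b^{n-1}.
\end{equation}
For a nonnegative sequence we write $\win a^n=a^n+\dots+a^{n-\ell}$. The length $\ell$ depends only on the time integrator and may increase from one line to the next. Formulas involving such sums are asserted for $n\ge n_0$, where $n_0$ also depends only on the integrator.

A $k$-step method is given by real polynomials $\delta(\zeta)=\sum_{j=0}^k\delta_j\zeta^j$ and $\gamma(\zeta)=\sum_{j=1}^k\gamma_j\zeta^j$. We study schemes of the form
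\begin{equation}\label{eq:scheme}
\delta(\zeta)u^n=\gamma(\zeta)g^n\quad(n\ge k),\qquad g^n=\tau F(\hat u^n)\quad(n\ge0).
\end{equation}
The choice $\hat u^n=u^n$ gives the classical explicit multistep method. Throughout, $\lambda=\tau/h\le1$.

\begin{assumption}\label{as:LMM}
The polynomials $\delta$ and $\gamma$ are coprime, $\delta(\zeta)=(1-\zeta)\tilde\delta(\zeta)$ and $\tilde\delta(1)=\gamma(1)=1$. The polynomial $\tilde\delta$ has no zero with $|\zeta|\le1$. The starting values satisfy, for some constant $L'$,
\begin{equation}\label{eq:start}
|\nabla u_i^n|\le L'\lambda,\qquad\|\nabla u^n\|\le L'\lambda\|u^0\|\qquad(1\le n\le k-1).
\end{equation}
\end{assumption}

The conditions on $\delta$ and $\gamma$ express irreducibility, consistency and strong zero-stability. Assumption \ref{as:F} implies, for states in $\K'$,
\begin{equation}\label{eq:Fbound}
|\tau F_i(u)|\lesssim\lambda,\qquad\|\tau F(u)\|\lesssim\lambda\|u\|,\qquad\sum_i\omega_iP_i(u)\lesssim\|u\|^2.
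\end{equation}
Therefore \eqref{eq:start} holds for small $\lambda$ if all $u_i^0\in\K$ and the starting values come from any fixed explicit Runge--Kutta method.

The next lemma is a local-in-time version of the $\ell^2$ estimate that is proved in \cite{DGXY} for BDF methods.

\begin{lemma}\label{lem:inv}
There are $\theta\in(0,1)$ and a positive definite quadratic form $Q$ with the following property. If sequences in a Hilbert space satisfy $\tilde\delta(\zeta)y^n=e^n$, then $Q^n=Q(y^n,\dots,y^{n-k+1})$ satisfies
\begin{equation}\label{eq:inv}
Q^n\le\theta Q^{n-1}+C|e^n|^2,\qquad|y^n|^2\le C|e^n|^2-C'\nabla Q^n,
\end{equation}
with constants $C,C'>0$.
\end{lemma}
\begin{proof}
The nonzero eigenvalues of the companion matrix of the recursion are the reciprocals of the zeros of $\tilde\delta$. Its spectral radius is thus less than one, and it is a strict contraction for some inner product on $\R^k$. Let $Q$ be the associated form, extended to vector-valued entries. Young's inequality gives the first estimate. Rewriting it as $(1-\theta)Q^n\le-\theta\nabla Q^n+C|e^n|^2$ gives the second.
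\end{proof}

We now pass to the one-leg form of \eqref{eq:scheme}, following Dahlquist's classical correspondence; see \cite[Section V.6]{HW}.

\begin{lemma}\label{lem:twin}
Let Assumptions \ref{as:F} and \ref{as:LMM} hold, and let $\hat u_i^n\in\K'$ for all $i$ and $n\le N$. Then $|g_i^n|+|\nabla u_i^n|\lesssim\lambda$ for $1\le n\le N$. Moreover, there is a sequence $w^n$ such that, with $\tilde u^n=\tilde\delta(\zeta)w^n$,
\begin{equation}\label{eq:twin}
u^n=\gamma(\zeta)w^n,\qquad g^n=\delta(\zeta)w^n=\nabla\tilde u^n\qquad(2k\le n\le N),
\end{equation}
and
\begin{equation}\label{eq:twin-bound}
|w_i^n-u_i^n|+|\tilde u_i^n-u_i^n|+|\nabla w_i^n|\lesssim\win{|\nabla u_i|+|g_i|}^n\lesssim\lambda .
\end{equation}
\end{lemma}
\begin{proof}
The bound on $g$ is \eqref{eq:Fbound}. The bound on $\nabla u$ follows from \eqref{eq:start} and Lemma \ref{lem:inv}, applied to $\tilde\delta(\zeta)\nabla u_i^n=\gamma(\zeta)g_i^n$ with the convention $\nabla u^0=0$.

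Choose polynomials $\pi_1,\pi_2$ of degree at most $k$ with $\pi_1\delta+\pi_2\gamma=1$, and set $w^n=\pi_1(\zeta)g^n+\pi_2(\zeta)u^n$. By \eqref{eq:scheme},
\[
\delta w=\pi_1\delta g+\pi_2\gamma g=g,\qquad\gamma w=\pi_1\delta u+\pi_2\gamma u=u .
\]
Finally, \eqref{eq:twin-bound} follows from $\pi_2(1)=\tilde\delta(1)=1$.
\end{proof}

\section{Entropy production for $k$-step schemes}\label{sec:production}

\subsection{Key algebraic identity}

For the square entropy and $\hat u=u$, the balance \eqref{eq:semi} controls $u_i^n\cdot g_i^n=\gamma(\zeta)w_i^n\cdot\delta(\zeta)w_i^n$. The following lemma adapts the identity of \cite{DGXY} from BDF coefficients to general ones. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:identity}
Let $\delta,\gamma$ be as in Assumption \ref{as:LMM}. There are numbers $\beta_{jl}$ such that every sequence of vectors satisfies
\begin{equation}\label{eq:identity}
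\gamma(\zeta)w^n\cdot\delta(\zeta)w^n=\tfrac12\nabla|\tilde\delta(\zeta)w^n|^2+\sum_{j=1}^k\sum_{l=0}^{k-j}\beta_{jl}|\nabla^jw^{n-l}|^2 .
\end{equation}
The sums $\beta_j=\sum_l\beta_{jl}$ are not all zero, and they are determined by
\begin{equation}\label{eq:symbol}
\operatorname{Re}\big(\delta(\zeta)\overline{\gamma(\zeta)}\big)=\sum_{j=1}^k\beta_j|1-\zeta|^{2j}\qquad(|\zeta|=1).
\end{equation}
\end{lemma}

Let $q$ be the smallest index with $\beta_q\ne0$. We call the method \emph{dissipative} if $\beta_q>0$. The Adams--Bashforth method AB-$k$ has order $k$ and is given by
\begin{equation}\label{eq:AB}
\delta(\zeta)=1-\zeta,\qquad\gamma(\zeta)=\zeta\sum_{j=0}^{k-1}c_j(1-\zeta)^j,\qquad\sum_{j\ge0}c_jx^j=\frac{-x}{(1-x)\log(1-x)} .
\end{equation}

\begin{lemma}\label{lem:AB}
AB-$k$ is dissipative if and only if $k\equiv0$ or $3\pmod4$.
\end{lemma}

By Proposition \ref{prop:linear} below, this is the known classification of the Adams--Bashforth methods that are stable on a segment of the imaginary axis \cite{GFR}. A proof is included in Appendix \ref{app}.

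Table \ref{tab} lists some values of $q$ and $\beta_q$. There eBDF-$k$ combines the BDF-$k$ polynomial $\delta$ with $\gamma=1-(1-\zeta)^k$. SSP-3 is the third-order strong stability preserving method \cite{GST}
\[
u^n=\tfrac{16}{27}(u^{n-1}+3g^{n-1})+\tfrac{11}{27}\big(u^{n-4}+\tfrac{12}{11}g^{n-4}\big),
\]
rescaled so that $\gamma(1)=1$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
&AB-1&AB-2&AB-3&AB-4&eBDF-2&eBDF-3&eBDF-4&SSP-3\\ \hline
$q$&1&2&2&3&2&2&3&2\\ \hline
$\beta_q$&$-1/2$&$-1/4$&$3/8$&$13/24$&$-3/4$&$3/4$&$5/3$&$3/10$\\ \hline
\end{tabular}
\caption{The leading coefficient in \eqref{eq:symbol}.}\label{tab}
\end{table}

\subsection{Nonlinear expressions in backward differences}

In this subsection $w^n$ is a sequence in $\R^m$ and $q\ge1$ is a fixed integer. We put
\begin{equation}\label{eq:VZ}
V_l^n=|\nabla^lw^n|^{2q/l}\quad(1\le l\le q),\qquad Z^n=V_1^n+\dots+V_q^n .
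\end{equation}
We write $a^n\preceq b^n$ if $a^n\le b^n+\nabla T^n$, where $T^n$ is a function of $w^n,\dots,w^{n-\ell}$ with $|T^n|\lesssim\win{|\nabla w|^2}^n$. This relation is transitive and is preserved under sums and positive multiples. If $0\le a^n\lesssim\win{|\nabla w|^2}^n$, then $a^{n-1}=a^n-\nabla a^n$ gives
\begin{equation}\label{eq:shift}
a^{n-1}\preceq a^n,\qquad\win a^n\preceq Ca^n .
\end{equation}
When $\nabla w$ is bounded, this applies to $V_l$, $Z$ and $|\nabla^{q+1}w|^2$.

The first lemma is a discrete local form of the Gagliardo--Nirenberg inequality. Its proof follows the classical integration by parts \cite{Nir}.

\begin{lemma}\label{lem:GN}
If $|\nabla w^n|\lesssim1$ for all $n$, then $Z^n\preceq C(V_1^n+V_q^n)$. If $|w^n|\lesssim1$ for all $n$, then $Z^n\preceq CV_q^n$.
\end{lemma}
\begin{proof}
We may assume $q\ge2$. For $1\le l\le q-1$ let $p=2q/l>2$, $y=\nabla^lw$ and $x=\nabla^{l-1}w$. By \eqref{eq:sbp},
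\begin{equation}\label{eq:GN1}
V_l^n=|y^n|^{p-2}y^n\cdot\nabla x^n\le\nabla\big(|y^n|^{p-2}y^n\cdot x^n\big)+C\big(|y^n|+|y^{n-1}|\big)^{p-2}|x^{n-1}|\,|\nabla^{l+1}w^n| .
\end{equation}
Let $l\ge2$. The expression under $\nabla$ is $O(\win{|\nabla w|^2}^n)$, and the last term is at most
\[
C\,(V_l^n+V_l^{n-1})^{1-\frac lq}\,(V_{l-1}^{n-1})^{\frac{l-1}{2q}}\,(V_{l+1}^n)^{\frac{l+1}{2q}} .
\]
The three exponents add up to one. Young's inequality, \eqref{eq:shift} and absorption of $V_l$ give, for each $\varepsilon>0$,
\begin{equation}\label{eq:GN2}
V_l\preceq\varepsilon V_{l-1}+C_\varepsilon V_{l+1}\qquad(2\le l\le q-1).
\end{equation}
The relation $V_l\preceq C(V_1+V_{l+1})$ is trivial for $l=1$. It passes from $l-1$ to $l$ by \eqref{eq:GN2} with $\varepsilon$ small. Using it for $l=q-1,\dots,1$ proves the first claim.

If $w$ is bounded, we can also use \eqref{eq:GN1} with $l=1$. The expression under $\nabla$ is $O(|\nabla w^n|^{2q-1})$, and the last term is at most $C(V_1^n+V_1^{n-1})^{1-1/q}(V_2^n)^{1/q}$. Hence $V_1\preceq CV_2$. The same induction now gives $V_l\preceq CV_{l+1}$ for all $l<q$, which proves the second claim.
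\end{proof}

A function $\Psi^n$ of $w^n,\dots,w^{n-\ell}$ can be regarded as a function of $z=(z_0,\dots,z_\ell)$, where $z_j=\nabla^jw^n$. We use the following terms.
\begin{itemize}
\item $\Psi$ is a \emph{local expression} if, for some $\rho>0$, it is smooth on the $\rho$-neighborhood of $\K\times\{0\}$ and is bounded there together with each of its derivatives.
\item $\Psi$ is \emph{quadratic} if $|\Psi(z)|\lesssim|z_1|^2+\dots+|z_\ell|^2$.
\item $\Psi$ has \emph{weight} $p$ if inserting $w^{n-j}=W(t-j\epsilon)$ gives $O(\epsilon^p)$ as $\epsilon\to0$, for every $t$ and every smooth curve $W$ in the $\rho$-neighborhood of $\K$.
\end{itemize}
The weight of a monomial in the components of $z_1,\dots,z_\ell$ is obtained by counting each factor from $z_j$ exactly $j$ times.

\begin{lemma}\label{lem:weight}
Let $\Psi$ be a local expression.\\
(a) $\Psi$ has weight $p$ if and only if, for every $z_0$, the Taylor series of $\Psi(z_0,\cdot)$ at $0$ contains only monomials of weight at least $p$.\\
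(b) If $\Psi$ has weight $p$, then $\nabla\Psi$ is a local expression of weight $p+1$.\\
(c) If $\Psi$ has weight $p\ge1$ and $|z_1|,\dots,|z_\ell|\le1$, then $|\Psi(z)|\le C\max_{j\ge1}|z_j|^{p/\min(j,p)}$. The constant depends only on $m,\ell,p$ and the bounds for the derivatives of $\Psi$ up to order $p$.
\end{lemma}
\begin{proof}
(a) On a smooth curve, $z_0=W(t)$ and $z_j=\epsilon^jW^{(j)}(t)+O(\epsilon^{j+1})$. If $p'$ is the smallest weight in the Taylor series, then $\epsilon^{-p'}\Psi$ tends to the part of weight $p'$, evaluated at $(W'(t),\dots,W^{(\ell)}(t))$. These derivatives can be prescribed arbitrarily, and the claim follows.

(b) On a smooth curve, $\Psi$ is a smooth function of $(t,\epsilon)$, so it equals $\epsilon^p\chi(t,\epsilon)$ with $\chi$ smooth. Then $\nabla\Psi=\epsilon^p(\chi(t,\epsilon)-\chi(t-\epsilon,\epsilon))=O(\epsilon^{p+1})$.

(c) Let $\varrho=\max_j|z_j|^{1/\min(j,p)}\le1$. Expand $\Psi(z_0,\cdot)$ up to total degree $p-1$. Each monomial that occurs has weight at least $p$ and is therefore bounded by $\varrho^p$. The remainder is $O(\max_j|z_j|^p)=O(\varrho^p)$.
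\end{proof}

\begin{lemma}\label{lem:remainder}
Let $\operatorname{dist}(w^n,\K)+|\nabla w^n|\lesssim\lambda$ for all $n$, with $\lambda$ sufficiently small.\\
(a) A local expression of weight $q$ satisfies $|\Psi^n|^2\lesssim\win Z^n$.\\
(b) A real-valued quadratic local expression of weight $2q+1$ satisfies, for each fixed $\varepsilon\in(0,1)$,
\[
\Psi^n\preceq C(\varepsilon+\lambda^{1/q})Z^n+C\varepsilon^{-1}|\nabla^{q+1}w^n|^2,
\]
with $C$ independent of $\varepsilon$.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma \ref{lem:weight}(c), because $|z_j|^2\lesssim\win{V_q}^n$ for $j>q$.

For (b), write
\[
\Psi(z)=\Psi(z_0,\dots,z_q,0,\dots,0)+\sum_{j=q+1}^{\ell}\Psi_j(z)\cdot z_j,\qquad
\Psi_j=\int_0^1\partial_{z_j}\Psi(z_0,\dots,z_{j-1},sz_j,0,\dots,0)\,ds .
\]
By Lemma \ref{lem:weight}(c), the first term is bounded by $C\max_{1\le j\le q}|z_j|^{(2q+1)/j}\lesssim\lambda^{1/q}Z^n$.

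By Lemma \ref{lem:weight}(a), $\Psi_j$ has weight $\max(2q+1-j,0)$. Since $\Psi$ is quadratic, $|\Psi_j^n|\lesssim\win{|\nabla w|}^n$. Applying \eqref{eq:sbp} exactly $s=j-q-1$ times gives
\[
\Psi_j^n\cdot\nabla^jw^n=\nabla T_j^n+(-1)^s\,\nabla^s\Psi_j^n\cdot\nabla^{q+1}w^{n-s},\qquad|T_j^n|\lesssim\win{|\nabla w|^2}^n .
\]
By Lemma \ref{lem:weight}(b), $\nabla^s\Psi_j$ has weight $q$. By part (a), the last product is thus at most $C\varepsilon\win Z^n+C\varepsilon^{-1}|\nabla^{q+1}w^{n-s}|^2$. We conclude with \eqref{eq:shift}.
\end{proof}

Lemma \ref{lem:GN} and Lemma \ref{lem:remainder}(a) together are a discrete analogue of Moser's estimate for composite functions \cite{Mos}.

\subsection{Cell entropy inequality}

We now isolate what is needed from the time integrator. A subscript $i$ on $Z$, $X$ or a local expression means evaluation on the sequence $w_i$ of Lemma \ref{lem:twin}.

\begin{assumption}\label{as:structure}
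For all $i$ and $0\le n\le N$ we have $u_i^n\in\K$, $\hat u_i^n\in\K'$ and
\begin{equation}\label{eq:hat}
|\hat u_i^n-u_i^n|\lesssim\sum_{l=1}^{\min(k,n)}|g_i^{n-l}| .
\end{equation}
There are fixed local expressions $\Xi,R,\Psi$ and an integer $q\ge1$ such that, for $n_0\le n\le N$, we have $\hat u_i^n=w_i^n+\Xi_i^n$ and
\begin{equation}\label{eq:structure}
\eta'(\hat u_i^n)\cdot g_i^n=\nabla\big(\eta(\tilde u_i^n)+R_i^n\big)+X_i^n+\Psi_i^n,\qquad X=aV_q+bV_1 .
\end{equation}
Here $\Xi$ vanishes on constant sequences, $R$ and $\Psi$ are quadratic, and $\Psi$ has weight $2q+1$. The constants satisfy $a>0$ and $b\ge0$. If $b=0$, then $\K$ is bounded.
\end{assumption}

We write $P_i^n=P_i(\hat u^n)$ and measure the local variation of the solution by
\[
M_i^n=\sum_{j\in\Ni}\win{|\nabla u_j|^2+|g_j|^2+\lambda^2P_j}^n .
\]

\begin{thm}[Cell entropy inequality]\label{thm:cell}
Let Assumptions \ref{as:eta}--\ref{as:LMM} and \ref{as:structure} hold. There are $\lambda_0>0$, $n_0$ and $C_*$, independent of $h$, $\tau$ and $N$, such that for $\lambda\le\lambda_0$, all $i$ and $n_0\le n\le N$,
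\begin{equation}\label{eq:cell}
\omega_i\big(\E_i^n-\E_i^{n-1}\big)+\tau\sum_{j\in\Ni}\G_{ij}^n\le-\tfrac12\omega_i\big(X_i^n+\lambda P_i^n\big)\le0 .
\end{equation}
The modified entropy $\E_i^n$ depends only on the values of $u_j,g_j,P_j$, $j\in\Ni$, at the last $n_0$ time levels, and
\begin{equation}\label{eq:E}
|\tilde u_i^n-u_i^n|^2+|\E_i^n-\eta(\tilde u_i^n)|\lesssim M_i^n .
\end{equation}
With $S_i^n=X_i^n+P_i^n$, the entropy flux is
\begin{equation}\label{eq:G}
\G_{ij}^n=G_{ij}(\hat u^n)+C_*\lambda h^{-1}\big(\omega_jS_i^n-\omega_iS_j^n\big)=-\G_{ji}^n .
\end{equation}
\end{thm}
\begin{proof}
Fix $i$. In this proof the term $T^n$ in the relation $\preceq$ may depend on the data listed in the theorem, and we only require $|T^n|\lesssim M_i^n$. By \eqref{eq:twin-bound}, the relations of the previous subsection remain valid in this sense for every $w_j$ with $j\in\Ni$. In addition, $\lambda^2\win{P_j}^n\preceq C\lambda^2P_j^n$.

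\emph{Step 1: interpolation.} If $b>0$ we use the first part of Lemma \ref{lem:GN}, and if $b=0$ the second. In both cases
\begin{equation}\label{eq:ZX}
Z_j^n\preceq CX_j^n\qquad(j\in\Ni).
\end{equation}
Apply Lemma \ref{lem:remainder}(b) to $-\Psi$. Fixing first $\varepsilon$ and then $\lambda_0$ sufficiently small, we obtain from \eqref{eq:ZX}
\begin{equation}\label{eq:step1}
-\Psi_i^n\preceq\tfrac14X_i^n+C|\nabla^{q+1}w_i^n|^2 .
\end{equation}

\emph{Step 2: the highest difference.} By \eqref{eq:twin},
\[
\tilde\delta(\zeta)\nabla^{q+1}w_i^n=\nabla^qg_i^n=\lambda\nabla^qA_i(\hat u^n)+\lambda\nabla^qD_i(\hat u^n).
\]
Since $\hat u_j=w_j+\Xi_j$, the function $A_i(\hat u^n)$ is a local expression in the combined sequence $(w_j)_{j\in\Ni}$, with bounds uniform in $i$. By Lemma \ref{lem:weight}(b), its $q$th difference has weight $q$. Lemma \ref{lem:remainder}(a) then gives
\[
|\nabla^qA_i(\hat u^n)|^2\lesssim\sum_{j\in\Ni}\win{Z_j}^n .
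\]
For the dissipative part, the triangle inequality and Assumption \ref{as:F} give $|\nabla^qD_i(\hat u^n)|^2\lesssim\sum_{j\in\Ni}\win{P_j}^n$. The second estimate in \eqref{eq:inv}, together with \eqref{eq:shift} and \eqref{eq:ZX}, now yields
\begin{equation}\label{eq:step2}
|\nabla^{q+1}w_i^n|^2\preceq C\lambda^2\sum_{j\in\Ni}S_j^n .
\end{equation}

\emph{Step 3: conservation form.} By \eqref{eq:step1} and \eqref{eq:step2} there is $T_i^n$ with $|T_i^n|\lesssim M_i^n$ and
\[
-\Psi_i^n\le\tfrac14X_i^n+C_*\lambda^2\sum_{j\in\Ni}S_j^n+\nabla T_i^n .
\]
Put $\E_i^n=\eta(\tilde u_i^n)+R_i^n-T_i^n$. Then \eqref{eq:E} follows from \eqref{eq:twin-bound}. Combining \eqref{eq:structure} with \eqref{eq:semi} at the state $\hat u^n$, we find
\[
\omega_i\nabla\E_i^n+\tau\sum_{j\in\Ni}G_{ij}(\hat u^n)\le-\omega_i\big(\tfrac34X_i^n+\lambda P_i^n\big)+C_*\lambda^2\sum_{j\in\Ni}\omega_iS_j^n .
\]
Add $C_*\lambda^2\sum_{j\in\Ni}(\omega_jS_i^n-\omega_iS_j^n)$ to both sides. The left side becomes that of \eqref{eq:cell}. The last term on the right becomes
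\[
C_*\lambda^2S_i^n\sum_{j\in\Ni}\omega_j\le C_*L^2\lambda^2\omega_i(X_i^n+P_i^n).
\]
Requiring $C_*L^2\lambda_0\le\frac14$ proves \eqref{eq:cell}.
\end{proof}

\begin{cor}[Stability for all time]\label{cor:global}
Under the hypotheses of Theorem \ref{thm:cell}, and after decreasing $\lambda_0$,
\begin{equation}\label{eq:global}
H(u^n)+\frac12\sum_{l=n_0}^n\sum_i\omega_i\big(X_i^l+\lambda P_i^l\big)\le(1+C\lambda)H(u^0)\qquad(0\le n\le N),
\end{equation}
where $C$ is independent of $h$, $\tau$ and $N$.
\end{cor}
\begin{proof}
By Assumption \ref{as:eta}, $H(u)$ is comparable to $\|u\|^2$, and $|H(u)-H(v)|\lesssim(\|u\|+\|v\|)\|u-v\|$. Let $U=\max_{n\le N}\|u^n\|$.

From \eqref{eq:Fbound} and \eqref{eq:hat} we get $\max_n\|g^n\|\lesssim\lambda(U+\max_n\|g^n\|)$. For small $\lambda$ this gives $\|g^n\|\lesssim\lambda U$ and $\|\hat u^n\|\lesssim U$. Lemma \ref{lem:inv} and \eqref{eq:start} give $\|\nabla u^n\|\lesssim\lambda U$. Hence $\sum_i\omega_iM_i^n\lesssim\lambda^2U^2$, and \eqref{eq:E} implies
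\[
\Big|\sum_i\omega_i\E_i^n-H(u^n)\Big|\lesssim\lambda U^2\qquad(n_0-1\le n\le N).
\]
For $n<n_0$ we also have $|H(u^n)-H(u^0)|\lesssim\lambda U^2$.

Sum \eqref{eq:cell} over the cells and the time levels. The fluxes cancel, so the left side of \eqref{eq:global} is at most $H(u^0)+C\lambda U^2$. Taking the maximum over $n$ gives $U^2\lesssim H(u^0)$ for small $\lambda$, and \eqref{eq:global} follows.
\end{proof}

\section{Classical multistep methods and the square entropy}\label{sec:classical}

In this section $\eta(u)=\frac12|u|^2$, and the time integrator is used without any change.

\begin{algorithm}[ht]
\leavevmode\newline
(0) \textbf{Input}: $\delta,\gamma$, a step $\tau$, and $u^0,\dots,u^{k-1}$ satisfying \eqref{eq:start}. \textbf{Set} $n=k$.\\
(1) \textbf{Update} $u^n=\delta_0^{-1}\sum_{j=1}^k\big(\tau\gamma_jF(u^{n-j})-\delta_ju^{n-j}\big)$.\\
(2) \textbf{Stop} if $n=N$; otherwise increase $n$ by one and return to (1).
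\caption{Explicit linear multistep method}\label{alg:1}
\end{algorithm}

\subsection{Nonlinear stability}

\begin{thm}\label{thm:classical}
Let $\K$ be a compact convex set containing $0$, let Assumptions \ref{as:F} and \ref{as:LMM} hold, and let the method be dissipative. There is $\lambda_0>0$, independent of the mesh and of $N$, with the following property. If $\tau\le\lambda_0h$ and the states computed by Algorithm \ref{alg:1} lie in $\K$ for $n\le N$, then the cell entropy inequality \eqref{eq:cell} holds with $X=\beta_q|\nabla^qw|^2$, and
\[
\|u^n\|^2\le(1+C\lambda)\|u^0\|^2\qquad(0\le n\le N).
\]
\end{thm}
\begin{proof}
We verify Assumption \ref{as:structure}. Since $\hat u^n=u^n=\gamma(\zeta)w^n$, condition \eqref{eq:hat} is trivial and $\Xi=(\gamma(\zeta)-1)w$. Shifting each square in \eqref{eq:identity} to the level $n$ gives
\[
u_i^n\cdot g_i^n=\nabla\big(\tfrac12|\tilde u_i^n|^2+R_i^n\big)+\beta_q|\nabla^qw_i^n|^2+\sum_{j>q}\beta_j|\nabla^jw_i^n|^2,
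\]
where $R$ is a quadratic form in the increments of $w$. The last sum is quadratic and has weight $2q+2$, hence also weight $2q+1$. This is \eqref{eq:structure} with $a=\beta_q$ and $b=0$. Theorem \ref{thm:cell} and Corollary \ref{cor:global} apply.
\end{proof}

In particular, the DG schemes of Example \ref{ex:DG}, of any degree and with any monotone flux, satisfy a cell entropy inequality when advanced by AB-3, AB-4, AB-7, AB-8, \dots, by eBDF-3 or eBDF-4, or by SSP-3.

\begin{remark}[The role of $\K$]
\upshape
A CFL condition for a nonlinear flux refers to a range of states, and $\K$ is that range. For Burgers' equation with the Godunov flux, the scheme is invariant under $(u,\lambda)\mapsto(u/c,c\lambda)$ for $c>0$. With Runge--Kutta starting values, the two hypotheses of Theorem \ref{thm:classical} therefore merge into the familiar condition $\tau\max_{n\le N}\|u_h^n\|_{L^\infty}\le c_0h$.
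\end{remark}

\subsection{Necessity of the sign condition}

\begin{proposition}\label{prop:linear}
Let $\delta,\gamma$ be as in Assumption \ref{as:LMM}, and apply the method to $\tau\dot u=\ii yu$ with $y\ne0$ real and small. If $\beta_q>0$, all solutions are bounded. If $\beta_q<0$, there is an exponentially growing solution. In the latter case, for every $\lambda>0$, central differences for $u_t+u_x=0$ admit no bound $\|u^n\|\le C\|u^0\|$ that is uniform in $n$ and the mesh, even for starting values satisfying \eqref{eq:start} and states in $[-1,1]$.
\end{proposition}
\begin{proof}
For small $y$, the polynomial $\delta-\ii y\gamma$ has exactly one zero in a fixed neighborhood of the closed unit disc. It has the form $e^{-z}$, where
\[
\Lambda(z):=\delta(e^{-z})/\gamma(e^{-z})=\ii y,\qquad\Lambda(z)=z+O(z^2).
\]
Write $z=x+\ii\vartheta$, so that $\vartheta=y+O(y^2)$. By \eqref{eq:symbol},
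\[
0=\operatorname{Re}\Lambda(z)=\operatorname{Re}\Lambda(\ii\vartheta)+x(1+o(1))=\beta_q\vartheta^{2q}(1+o(1))+x(1+o(1)).
\]
Thus $x=-\beta_qy^{2q}(1+o(1))$. The corresponding solution is $e^{nz}$, and all other modes decay. This proves the first two claims.

For central differences, the Fourier mode $e^{\ii j\xi}$ has $y=-\lambda\sin\xi$. Take a small nonzero frequency $\xi$ of a fine grid and $u_j^n=\varepsilon\operatorname{Re}(e^{nz+\ii j\xi})$. Since $|z|\lesssim\lambda|\xi|$, condition \eqref{eq:start} holds. We have $\|u^n\|=e^{nx}\|u^0\|$ with $x>0$. For small $\varepsilon$, the states stay in $[-1,1]$ until this factor is as large as we wish.
\end{proof}

Theorem \ref{thm:classical} and Proposition \ref{prop:linear} show that, within Assumption \ref{as:LMM}, three properties are equivalent: dissipativity, linear stability on a segment of the imaginary axis around $0$, and the conclusion of Theorem \ref{thm:classical} for all admissible spatial schemes.

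\section{Entropy stable explicit methods of arbitrary order}\label{sec:shifted}

We now allow any entropy satisfying Assumption \ref{as:eta}, and $\K$ may be unbounded. Fix $q\ge1$ and $\kappa>0$, and let $\gamma$ be the polynomial \eqref{eq:AB} of AB-$k$ with $k=2q$. We evaluate $F$ at the shifted state
\begin{equation}\label{eq:shifted}
\hat u_i^n=u_i^n+\kappa\,\eta''(u_i^n)^{-1}\sigma_i^n,\qquad
\sigma_i^n=(-1)^{q-1}\nabla^{2q-2}g_i^{n-1}+|g_i^{n-1}|^{2q-2}g_i^{n-1}.
\end{equation}
The shift is computed cell by cell from stored values, so each step needs one evaluation of $F$. The update of $u$ is a linear combination of values of $F$, so a conservative spatial scheme remains conservative.

\begin{algorithm}[ht]
\leavevmode\newline
(0) \textbf{Input}: $q\ge1$, $\kappa>0$, a step $\tau$, and $u^0,\dots,u^{2q-1}$ satisfying \eqref{eq:start}.\\
(1) \textbf{Initialization}: for $n<2q$ put $\hat u^n=u^n$ and $g^n=\tau F(u^n)$. \textbf{Set} $n=2q$.\\
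(2) \textbf{Update} $u^n=u^{n-1}+\sum_{j=1}^{2q}\gamma_jg^{n-j}$.\\
(3) \textbf{Compute} $\hat u^n$ by \eqref{eq:shifted}, and $g^n=\tau F(\hat u^n)$.\\
(4) \textbf{Stop} if $n=N$; otherwise increase $n$ by one and return to (2).
\caption{Shifted Adams--Bashforth method of order $2q-1$}\label{alg:2}
\end{algorithm}

The method has order of consistency $2q-1$. Indeed, insert $u^n=u(n\tau)$ and $g^n=\tau\dot u(n\tau)$ for a smooth solution of $\dot u=F(u)$ with $F$ Lipschitz. The defect in step (2) is $O(\tau^{2q+1})$. Since $\sigma^n=O(\tau^{2q-1})$, the defect in step (3) is $O(\tau^{2q})$.

\begin{thm}\label{thm:shifted}
Let Assumptions \ref{as:eta} and \ref{as:F} hold. There is $\lambda_0>0$, independent of the mesh and of $N$, with the following property. If $\tau\le\lambda_0h$ and the states $u_i^n$ computed by Algorithm \ref{alg:2} lie in $\K$ for $n\le N$, then \eqref{eq:cell} and \eqref{eq:global} hold with
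\[
X=\kappa\big(|\nabla^qw|^2+|\nabla w|^{2q}\big).
\]
\end{thm}
\begin{proof}
We verify Assumption \ref{as:structure} with $a=b=\kappa$. For small $\lambda$, induction on $n$ with \eqref{eq:Fbound} and \eqref{eq:shifted} gives $\hat u_i^n\in\K'$, $|g_i^n|\le C\lambda\le1$ and \eqref{eq:hat}. We drop the index $i$. Since $\tilde\delta=1$, Lemma \ref{lem:twin} gives $\tilde u=w$, $g=\nabla w$ and $u=\gamma(\zeta)w$. Thus $\hat u-w$ is a local expression that vanishes on constant sequences. It remains to prove \eqref{eq:structure}.

\emph{Step 1: the unshifted state.} Let
\[
\alpha(\zeta)=\sum_{j=0}^{k-1}\frac{(1-\zeta)^j}{j+1},
\]
so that $(1-\zeta)\alpha(\zeta)$ is the BDF-$k$ polynomial. Only its order of accuracy will be used, not its zero-stability. By \eqref{eq:AB}, the polynomial $\alpha\gamma-1$ is divisible by $(1-\zeta)^k$. Define
\[
R_0^n=\alpha(\zeta)\big[\eta(u^n)\big]-\eta\big(\alpha(\zeta)u^n\big),\qquad
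\Psi_0^n=\eta'(u^n)\cdot\nabla w^n-\nabla\eta(w^n)-\nabla R_0^n .
\]
Since $\alpha(1)=1$, both expressions are unchanged when an affine function is subtracted from $\eta$. Taylor's formula at $w^n$ therefore represents them as quadratic forms in the increments of $w$, with coefficients that are integrals of $\eta''$. By Assumption \ref{as:eta}, they are quadratic local expressions.

Insert $w^{n-j}=W(t-j\epsilon)$. Then $u^{n-j}=U(t-j\epsilon)$ with $U=\sum_l\gamma_lW(\cdot-l\epsilon)$, and $\alpha(\zeta)u$ consists of samples of $W+\epsilon^kE$. The derivatives of $U$ and $E$ are bounded uniformly in $\epsilon$. Consequently,
\[
\nabla\alpha(\zeta)u^n=\nabla w^n+O(\epsilon^{k+1}),\qquad\nabla\eta\big(\alpha(\zeta)u^n\big)=\nabla\eta(w^n)+O(\epsilon^{k+1}).
\]
The accuracy of BDF-$k$, applied to $\eta(U)$ and to $U$, gives
\[
\nabla\alpha(\zeta)\big[\eta(u^n)\big]=\epsilon\,\eta'(U(t))\cdot U'(t)+O(\epsilon^{k+1})=\eta'(u^n)\cdot\nabla\alpha(\zeta)u^n+O(\epsilon^{k+1}).
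\]
These three relations show that $\Psi_0$ has weight $k+1=2q+1$.

\emph{Step 2: the shift.} In terms of $w$,
\[
\sigma^n=(-1)^{q-1}\nabla^{2q-1}w^{n-1}+|\nabla w^{n-1}|^{2q-2}\nabla w^{n-1},
\]
which has weight $2q-1$. By \eqref{eq:shifted} and Taylor's formula,
\[
\big(\eta'(\hat u^n)-\eta'(u^n)\big)\cdot\nabla w^n=\kappa\,\sigma^n\cdot\nabla w^n+\Psi_1^n,\qquad|\Psi_1^n|\lesssim|\sigma^n|^2|\nabla w^n| .
\]
So $\Psi_1$ is a quadratic local expression of weight $4q-1\ge2q+1$. Applying \eqref{eq:sbp} exactly $q-1$ times gives
\[
\sigma^n\cdot\nabla w^n=\nabla R_1^n+\nabla^qw^n\cdot\nabla^qw^{n-q}+|\nabla w^{n-1}|^{2q-2}\nabla w^{n-1}\cdot\nabla w^n,
\]
where $R_1$ is a quadratic form in the increments. On smooth curves, the sum of the last two terms equals $V_q^n+V_1^n+O(\epsilon^{2q+1})$. It is therefore $V_q^n+V_1^n+\Psi_2^n$, with a quadratic local expression $\Psi_2$ of weight $2q+1$.

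Adding the two steps yields \eqref{eq:structure} with $R=R_0+\kappa R_1$ and $\Psi=\Psi_0+\Psi_1+\kappa\Psi_2$.
\end{proof}

With Example \ref{ex:FD}, the theorem applies to TeCNO schemes for the Euler equations of gas dynamics, as long as the computed states stay in a compact convex set of positive densities and pressures. For scalar laws, the hypothesis on the computed states can be removed.

\begin{cor}[A priori stability of explicit DG schemes]\label{cor:DG}
Consider a scalar conservation law on a torus of any dimension, with smooth flux and initial datum $u_0\in L^\infty$. Modify $f$ outside an interval containing the range of $u_0$ so that $f'$ has compact support; this does not change the entropy solution. Use the DG method of Example \ref{ex:DG} with the Godunov flux and any polynomial degree. Advance it by Algorithm \ref{alg:2} with any $q\ge1$, started from the $L^2$ projection of $u_0$ by an explicit Runge--Kutta method.

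There are $\lambda_0>0$ and $C$, depending only on the modified flux, the dimension, the shape regularity and the chosen methods, such that for $\tau\le\lambda_0h$ the cell entropy inequality \eqref{eq:cell} holds for all $n\ge n_0$, and
\[
\|u_h^n\|_{L^2}^2\le(1+C\lambda)\|u_0\|_{L^2}^2\qquad\text{for all }n\ge0 .
\]
\end{cor}
\begin{proof}
By Example \ref{ex:DG}, Assumptions \ref{as:eta} and \ref{as:F} hold with $\K=\R^m$, and \eqref{eq:start} follows from \eqref{eq:Fbound}. The condition $u_i^n\in\K$ in Theorem \ref{thm:shifted} is then void.
\end{proof}

\section{Convergence to entropy solutions}\label{sec:conv}

We finally show that the modified entropy in \eqref{eq:cell} leads to the inequality \eqref{eq:entropy-cont} for the original one. The arguments are those of Lax and Wendroff \cite{LW} and of compensated compactness \cite{Tar}. For semi-discrete high-order schemes they are carried out in \cite{Fjo}, also under a boundedness hypothesis. A subscript $h$ denotes the piecewise constant extension of a grid function to $\Omega_T=\mathbb T\times(0,T)$, where $\mathbb T$ is the periodic interval.

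\begin{thm}\label{thm:conv}
Consider a scheme from Example \ref{ex:FD}, advanced as in Theorem \ref{thm:classical} or Theorem \ref{thm:shifted} with a fixed, sufficiently small $\lambda$. Let $h\to0$. Suppose that the computed states lie in the compact set $\K$ up to time $T$, and that the starting values converge to $u_0$ in $L^1(\mathbb T)$.\\
(a) \textup{(Admissibility of limits).} If $u_h\to u$ almost everywhere, then $u$ is a weak solution with initial datum $u_0$, and
\begin{equation}\label{eq:weak-entropy}
\int_{\Omega_T}\big(\eta(u)\varphi_t+\psi(u)\varphi_x\big)+\int_{\mathbb T}\eta(u_0)\varphi(\cdot,0)\ge0
\end{equation}
for all nonnegative $\varphi\in C_c^\infty(\mathbb T\times[0,T))$.\\
(b) \textup{(Convergence).} Let $m=1$ and $f''>0$, and use the dissipation \textup{(ii)} with any $p\ge1$. Then $u_h$ converges in $L^1(\Omega_T)$ to the entropy solution.
\end{thm}
\begin{proof}
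\emph{Step 1.} We claim that in both cases
\begin{equation}\label{eq:osc}
\|\Delta\hat u_h\|_{L^1(\Omega_T)}\to0 .
\end{equation}
In case (a), bounded convergence gives $\|\Delta u_h\|_{L^1}\to0$. By \eqref{eq:hat} and \eqref{eq:consistent},
\[
\|\Delta\hat u_h\|_{L^1}\le\|\Delta u_h\|_{L^1}+C\|g_h\|_{L^1}\le\|\Delta u_h\|_{L^1}+C\lambda\|\Delta\hat u_h\|_{L^1},
\]
and \eqref{eq:osc} follows for small $\lambda$.

In case (b), apply the second part of Lemma \ref{lem:GN} to the bounded periodic sequence $i\mapsto\eta'(\hat u_i^n)$, with $p$ in place of $q$, and sum over a period. This gives $\sum_i|\Delta\hat u_i^n|^{2p}\lesssim\sum_iP_i^n$. By \eqref{eq:global}, $\|\Delta\hat u_h\|_{L^{2p}}^{2p}\lesssim h$, which implies \eqref{eq:osc}.

\emph{Step 2.} Extend the grid periodically and put $\G_{i+1/2}^n=\sum_{j\le i<j'}\G_{jj'}^n$. By \eqref{eq:twin} and \eqref{eq:cell}, for $n\ge n_0$,
\begin{equation}\label{eq:flux-form}
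\nabla\tilde u_i^n+\lambda\big(f_{i+1/2}^n-f_{i-1/2}^n\big)=0,\qquad
\nabla\E_i^n+\lambda\big(\G_{i+1/2}^n-\G_{i-1/2}^n\big)\le0,
\end{equation}
where $f^n_{i+1/2}$ is evaluated at $\hat u^n$. All quantities here are uniformly bounded.

By \eqref{eq:osc}, \eqref{eq:consistent} and \eqref{eq:hat}, the functions $g_h$, $P_h$, $\hat u_h-u_h$ and $\Delta u_h$ tend to zero in $L^2(\Omega_T)$. Lemma \ref{lem:inv} gives $\|\nabla u_h\|_{L^2}^2\lesssim\tau+\|g_h\|_{L^2}^2\to0$. Hence $M_h$ and $X_h$ tend to zero as well. By \eqref{eq:E}, \eqref{eq:G} and \eqref{eq:consistent},
\begin{equation}\label{eq:close}
\tilde u_h-u_h,\quad f_h-f(u_h),\quad\E_h-\eta(u_h),\quad\G_h-\psi(u_h)\ \longrightarrow\ 0\quad\text{in }L^2(\Omega_T).
\end{equation}
For each fixed $n$, induction with \eqref{eq:consistent} gives $u^n,\hat u^n\to u_0$ and $g^n,P^n\to0$ in $L^1(\mathbb T)$. So $\tilde u^{n_0-1}\to u_0$ and $\E^{n_0-1}\to\eta(u_0)$. Multiplying \eqref{eq:flux-form} by a test function, summing by parts and passing to the limit proves (a).

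\emph{Step 3.} For (b), replace the densities in \eqref{eq:flux-form} by their averages over $(t-\tau,t)$, and the fluxes by their averages over $(x-h,x)$. We obtain two bounded vector fields that differ from $(u_h,f(u_h))$ and $(\eta(u_h),\psi(u_h))$ by $o(1)$ in $L^2$. For $t>(n_0+1)\tau$, the first has zero space-time divergence and the second has nonpositive divergence. By Murat's lemma \cite{Mur}, a sequence of nonpositive distributions that is bounded in $W^{-1,\infty}$ is precompact in $H^{-1}_{\rm loc}$.

Let $\nu$ be the Young measure of a subsequence of $u_h$. The div--curl lemma \cite{Tar} gives, at almost every point,
\[
\iint\Big((a-b)\big(\psi(a)-\psi(b)\big)-\big(\eta(a)-\eta(b)\big)\big(f(a)-f(b)\big)\Big)\,d\nu(a)\,d\nu(b)=0 .
\]
Since $\psi'=\eta'f'$, the integrand equals
\[
\frac12\int_b^a\!\!\int_b^a\big(\eta'(s)-\eta'(s')\big)\big(f'(s)-f'(s')\big)\,ds\,ds',
\]
which is positive for $a\ne b$. Hence $\nu$ is a Dirac mass, and a further subsequence converges almost everywhere.

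By (a), the limit is a weak solution satisfying \eqref{eq:weak-entropy}. Since $\eta$ is uniformly convex, this forces the initial datum to be attained strongly. When $f''>0$, a bounded weak solution that satisfies the entropy inequality for one entropy with $\eta''>0$ is the entropy solution \cite{Pan,DOW}. That solution is unique, so the whole family converges.
\end{proof}

\section{Conclusion}

The identity that describes constraint violations in projection-free schemes also describes the entropy production of explicit multistep methods. When its leading coefficient has the right sign, interpolation in time absorbs all nonlinear terms under a standard CFL condition. This gives nonlinear stability of classical methods for the square entropy, entropy stable explicit methods of arbitrarily high order for systems, and explicit DG schemes for scalar laws that are stable a priori.

The results have limits. The step size is constant, and we have neither optimized $\lambda_0$ nor tested it numerically. Monotone decay is proved for a modified entropy, while the original entropy obeys \eqref{eq:global}. Except when $\K=\R^m$, as in Corollary \ref{cor:DG}, the estimates hold for as long as the computed states remain in $\K$. We do not know whether the shift \eqref{eq:shifted} is necessary for non-quadratic entropies, and the corresponding question for classical Runge--Kutta methods is not settled here.

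\appendix
\section{Proofs of Lemmas \ref{lem:identity} and \ref{lem:AB}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:identity}]
{\bf Step (i), the identity.} The polynomial $\gamma-\frac12(1+\zeta)\tilde\delta$ vanishes at $1$, so it equals $(1-\zeta)\chi$ with $\deg\chi\le k-1$. With $y=\nabla w$ we have
\[
\gamma(\zeta)w^n\cdot\delta(\zeta)w^n-\tfrac12\nabla|\tilde\delta(\zeta)w^n|^2=\chi(\zeta)y^n\cdot\tilde\delta(\zeta)y^n .
\]
The right side is a linear combination of products $y^{n-l}\cdot y^{n-l-s}$ with $l,s\ge0$ and $l+s\le k-1$. Such a product occurs with a nonzero coefficient in $|\nabla^sy^{n-l}|^2$, and all other products in this square have a lag smaller than $s$. By induction on $s$, each product is a combination of the squares in \eqref{eq:identity}.

{\bf Step (ii), the symbol.} Insert $w^n=\xi^{-n}\in\mathbb C\cong\R^2$ with $|\xi|=1$. The shift acts as multiplication by $\xi$, and $|\tilde\delta(\zeta)w^n|$ is constant. This gives \eqref{eq:symbol}.

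{\bf Step (iii), nondegeneracy.} Suppose that all $\beta_j$ vanish. Then the rational function $\varphi=\gamma/\delta$ satisfies $\varphi(1/\zeta)=-\varphi(\zeta)$. Its only pole in the closed unit disc is a simple pole at $1$. By the symmetry, it has no other pole on the Riemann sphere, so $\varphi=c(1+\zeta)/(1-\zeta)$ with $c\ne0$. This contradicts $\gamma(0)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:AB}]
The coefficients in \eqref{eq:AB} are $c_j=\int_0^1\binom{s+j-1}{j}\,ds$. They are positive and decreasing. Let $\zeta=e^{-\ii\vartheta}$ with $\vartheta$ small, and let $x=1-\zeta=2\ii\sin(\vartheta/2)e^{-\ii\vartheta/2}$. By \eqref{eq:AB},
\[
\frac{\gamma(\zeta)}{x}=\frac1{\ii\vartheta}-\zeta\sum_{j\ge k}c_jx^{j-1},\qquad\text{so}\qquad
\operatorname{Re}(\delta\bar\gamma)=-|x|^2\operatorname{Re}\Big(\zeta\sum_{j\ge k}c_jx^{j-1}\Big).
\]
For odd $k$ the leading term is $(-1)^{(k+1)/2}c_k\vartheta^{k+1}$. For even $k$ it is
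\[
(-1)^{k/2}\Big(\frac{k+1}2c_k-c_{k+1}\Big)\vartheta^{k+2},
\]
and the bracket is positive. Comparison with \eqref{eq:symbol} shows that $\beta_q>0$ exactly when $k\equiv3$ or $0\pmod4$.
\end{proof}

\end{document}
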